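\documentclass[11pt, oneside, a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\center\Large\bfseries}{\thesection.}{0.2em}{}[]
\usepackage{hyperref}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Kb}{\overline{K}}
\newcommand{\KERS}{\mathtt{SG}}
\newcommand{\hTag}{h_{\mathrm{Tag},K}}
\newcommand{\covol}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
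\newcommand{\LL}{\mathfrak{L}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mat}{Mat}

\title{The parallelogram height inequality for Drinfeld and Anderson modules with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\rule{7cm}{0.5pt}}
\paragraph{Abstract --}
Baker, Griffon and Pazuki proved a parallelogram inequality for the Taguchi height of Drinfeld $\F_q[T]$-modules with everywhere stable reduction. We prove it for all Drinfeld modules of generic characteristic, over any coefficient ring, together with an optimal inequality in the opposite direction. We also extend the Taguchi height to pure and to semisimple Anderson modules of any dimension, and prove the parallelogram inequality for their quotients by subgroups of any dimension. At a finite place we give an exact formula for the defect, valid for every abelian Anderson module.

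\medskip
\noindent\textit{2020 Math. Subj. Classification:} 11G09, 11G50, 14G40, 14K02.

\centerline{\rule{7cm}{0.5pt}}

\section*{Introduction}

Let $K_0$ be a global function field, let $A\subset K_0$ be the ring of functions regular away from a fixed place $\infty$, and let $K$ be a finite extension of $K_0$. Let $\phi$ be a Drinfeld $A$-module over $K$. Write $\hTag(\phi)$ for its Taguchi height, and $\KERS_K(\phi)$ for the set of kernels of surjective morphisms over $K$ with source $\phi$. The \emph{defect} of a pair $G,H\in\KERS_K(\phi)$ is
\[\delta(G,H)=\hTag(\phi/G)+\hTag(\phi/H)-\hTag\big(\phi/(G\cap H)\big)-\hTag\big(\phi/(G+H)\big).\]
The main theorem of Baker, Griffon and Pazuki \cite{BGP} is the \emph{parallelogram inequality} $\delta(G,H)\geqslant0$, under the assumptions that $A=\F_q[T]$ and that $\phi$ has stable reduction at every finite place. Our first result removes both assumptions. It also bounds the defect from above, in terms of the ideal
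\[\nn(G,H)=\Ann_A\big(G/(G\cap H)\big)+\Ann_A\big(H/(G\cap H)\big).\]

\begin{itheo}\label{A}
Let $\phi$ be any Drinfeld $A$-module over $K$. For all $G,H\in\KERS_K(\phi)$,
\[0\leqslant\delta(G,H)\leqslant\deg\nn(G,H).\]
Given $A$, a rank $r\geqslant2$ and a non-zero ideal $\nn\subset A$, there exist $K$, $\phi$ of rank $r$, and $G,H$ such that $\nn(G,H)=\nn$ and $\delta(G,H)=\deg\nn$.
\end{itheo}

The unstable case does not follow from the stable one by extending $K$, because such an extension can increase the defect as well as decrease it (Example~\ref{ex:unstable}).

The inequality of \cite{BGP} is modelled on that of R\'emond \cite{Rem} for abelian varieties over number fields, and on that of Griffon, Le Fourn and Pazuki \cite{GLP} for semi-stable abelian varieties over function fields. These two results hold in every dimension, whereas Drinfeld modules have dimension one. Their higher-dimensional counterparts are Anderson's abelian $A$-modules. In section~\ref{sec:heights} we extend $\hTag$ to a large class of them. The definitions of $\KERS_K$, $\delta$ and $\nn$ carry over, and the subgroups may now have positive dimension.

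\begin{itheo}\label{B}
Let $E$ be an abelian Anderson $A$-module of dimension $d$ over $K$. Assume that $E$ is isogenous over $\Kb$ to a product of modules each of which is pure or simple. For all $G,H\in\KERS_K(E)$, finite or not,
\[\hTag\big(E/(G\cap H)\big)+\hTag\big(E/(G+H)\big)\leqslant\hTag(E/G)+\hTag(E/H).\]
For every exact sequence $0\to E'\to E\to E''\to0$ of Anderson modules over $K$,
\[\hTag(E')+\hTag(E'')\leqslant\hTag(E).\]
If $E$ is pure and $\nn(G,H)\neq0$, then $\delta(G,H)\leqslant d\,\deg\nn(G,H)$. This bound is attained in every dimension.
\end{itheo}

For a pure module which is uniformizable at all infinite places, our height is defined by canonical metrics. In general no canonical metric exists (Example~\ref{ex:nometric}). The height then depends on one normalizing constant for each remaining isogeny class of simple modules, and these constants cancel in Theorem~\ref{B}. We do not define a global height outside the class of modules in Theorem~\ref{B}, that is, in the presence of non-split extensions between different weights.

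At a finite place $v$, no hypothesis and no choice is needed. Let $J_v(E)$ be the \emph{filled Julia module} of $E$, the group of points with bounded $A$-orbit over the completed maximal unramified extension of $K_v$. It has a dimension, which is an integer of either sign, and we take the negative of this dimension as the local height. For Drinfeld modules this recovers Taguchi's local height, whatever the reduction (Proposition~\ref{prop:drinfeld}). Let $\delta_v(G,H)$ be the corresponding local defect.

\begin{itheo}\label{C}
Let $E$ be any abelian Anderson $A$-module over $K$, let $G,H\in\KERS_K(E)$, and let $v$ be a finite place. Then $\delta_v(G,H)$ is the codimension, in $J_v\big(E/(G+H)\big)$, of the sum of the images of $J_v(E/G)$ and $J_v(E/H)$. Hence $\delta_v(G,H)\geqslant0$, with equality if and only if this sum has finite index. If $\nn(G,H)\neq0$, then
\[\delta_v(G,H)\leqslant\dim\big(E/(G+H)\big)\,\ord_v\nn(G,H).\]
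\end{itheo}

For pure modules the infinite places do not contribute to the defect, so Theorem~\ref{C} also determines the cases of equality in the global parallelogram inequality.

In \cite{Rem,GLP}, the inequality for exact sequences is deduced from the parallelogram inequality, and \cite{GLP} notes that the two are equivalent. We begin with exact sequences. Thus even the proof of Theorem~\ref{A} passes through the two-dimensional module $\phi/G\times\phi/H$. Filled Julia modules were studied by Ingram \cite{Ing} and Dimitrov \cite{Dim}. The idea of measuring invariant differentials by the dimension of a group of unramified points comes from the theory of N\'eron models; see Liu, Lorenzini and Raynaud \cite[\S2]{LLR}. Our metric at infinity is an infimum over norms, in the manner of Kempf and Ness \cite{KN}.

\paragraph{General notation --}
The field of constants of $K_0$ is $\F_q$. We write $K_\infty$ for the completion of $K_0$ at $\infty$, and $\C_\infty$ for a completed algebraic closure of $K_\infty$. We put $\deg\nn=\dim_{\F_q}A/\nn$, and normalize the absolute value of $\C_\infty$ by $|a|=q^{\deg aA}$ for $0\ne a\in A$.

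The sets of finite and infinite places of $K$ are $M_K^f$ and $M_K^\infty$. For $v\in M_K^f$, the valuation $\ord_v$ has value group $\Z$, and $f_v$ is the degree of the residue field over $\F_q$. For $v\in M_K^\infty$, we put $n_v=[K_v:K_\infty]$ and choose a $K_0$-embedding $\sigma_v:K\to\C_\infty$ inducing $v$. For $c\in K^\ast$, the number
\[\ell(c)=\frac{\log_q|N_{K/K_0}(c)|}{[K:K_0]}=\frac1{[K:K_0]}\sum_{v\in M_K^\infty}n_v\log_q|\sigma_vc|=\frac1{[K:K_0]}\sum_{v\in M_K^f}f_v\ord_vc\]
is unchanged when $K$ is enlarged.

\numberwithin{equation}{section}
\section{Quotients of Anderson modules}

\subsection{Anderson modules}
Let $F$ be an extension of $K_0$, and let $F\{\tau\}$ be the twisted polynomial ring with $\tau c=c^q\tau$. An \emph{Anderson module} $E$ of dimension $d$ over $F$ is the group $\Ga^d$ with an $\F_q$-algebra homomorphism $\phi:A\to\Mat_d(F\{\tau\})$ such that $\partial\phi_a-a$ is nilpotent for all $a\in A$. Here $\partial$ denotes the constant coefficient, which is the induced map on $\Lie E$. Morphisms are matrices over $F\{\tau\}$ which commute with the actions of $A$.

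The \emph{motive} $M(E)$ is the free left $F\{\tau\}$-module of $\F_q$-linear homomorphisms $E\to\Ga$, on which $A$ acts by composition. The module $E$ is \emph{abelian} if $M(E)$ is finitely generated over $A\otimes_{\F_q}F$. It is then locally free over this ring, of some rank $r$, and $w=d/r$ is the \emph{weight} of $E\neq0$. \emph{All Anderson modules below are abelian.} Those of dimension one are the Drinfeld modules. A \emph{form} on $E$ is a non-zero element of the line $\det(\Lie E)^\vee$.

A sequence $0\to E'\to E\to E''\to0$ is \emph{exact} if the sequence of motives is exact. The latter then splits over $F\{\tau\}$. Hence, in suitable coordinates, $E=\Ga^{d'}\times\Ga^{d''}$ as a group, and the two maps are the inclusion and the projection. Forms $\omega'$ on $E'$ and $\omega''$ on $E''$ give a form $\omega'\otimes\omega''$ on $E$.

\subsection{Kernels}
Let $\KERS_F(E)$ be the set of scheme-theoretic kernels of surjective morphisms from $E$ to Anderson modules over $F$. Such a morphism is faithfully flat. Its target is therefore the quotient $E/G$ by its kernel, and $M(E/G)$ consists of the elements of $M(E)$ which vanish on $G$.

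\begin{lem}\label{lem:exact}
If $G,H\in\KERS_F(E)$, then $G\cap H$ and $G+H$ belong to $\KERS_F(E)$. The diagonal map and the difference of the two projections form an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow E/(G\cap H)\longrightarrow E/G\times E/H\longrightarrow E/(G+H)\longrightarrow0.
\end{equation}
\end{lem}
\begin{proof}
Put $N_1=M(E/G)$ and $N_2=M(E/H)$. Left ideals of $F\{\tau\}$ are principal, so the submodules $N_1\cap N_2$ and $N_1+N_2$ of $M(E)$ are free. The $A$-equivariant exact sequence
\[0\to N_1\cap N_2\to N_1\oplus N_2\to N_1+N_2\to0\]
thus splits over $F\{\tau\}$. It corresponds to an exact sequence $0\to E_\cap\to E/G\times E/H\to E_+\to0$ of powers of $\Ga$ with $A$-action, which is also exact on Lie algebras. So $E_\cap$ and $E_+$ inherit the nilpotence condition. They are abelian because $A\otimes F$ is noetherian.

The inclusions into $M(E)$ give surjections from $E$ onto $E_\cap$ and $E_+$. The first has kernel $G\cap H$. A point $x$ lies in the kernel of the second if and only if $(x\bmod G,\,0)$ comes, locally for the flat topology, from a point of $E$. This means that $x\in G+H$.
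\end{proof}

\subsection{Purity and uniformization}\label{sec:facts}
Suppose that $F$ is algebraically closed. We use the following standard facts in generic characteristic; see \cite[\S\S1--2]{And}, \cite[Chap.~5]{Gos}, \cite{Har} and \cite[\S\S3, 5]{HJ}.
\begin{enumerate}[(a)]\setlength{\itemsep}{0em}
\item Kernels of morphisms are smooth. A smooth connected $A$-stable closed subgroup $B\subset E$, called a \emph{submodule}, is an Anderson module and gives an exact sequence $0\to B\to E\to E/B\to0$.
\item An \emph{isogeny} $f:E\to E'$ is a surjective morphism with finite kernel. One has $\log_q\#\ker f=\dim_FM(E)/f^\ast M(E')$, and there is an isogeny $g$ such that $gf=\phi_a$ for some $a\neq0$. The $A$-module $\End(E)$ is finitely generated and torsion-free. Up to isogeny, Anderson modules form an abelian category whose objects have finite length.
\item The module $E$ is \emph{pure} if for one (equivalently, every) non-constant $t\in A$ there are integers $k,l\geqslant1$ and an $F[[1/t]]$-lattice $\mathcal M\subset M(E)\otimes_{F[t]}F((1/t))$ with $\tau^l\mathcal M=t^k\mathcal M$. Then $k/l=w/\deg t$. Drinfeld modules are pure. Being pure of weight $w$ is preserved by isogenies, products and non-zero subquotients.
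\item For $F=\C_\infty$, the module $E$ is \emph{uniformizable} if $\exp_E:\Lie E\to E(\C_\infty)$ is surjective. Equivalently, the projective $A$-module $\Lambda=\ker\exp_E$ has rank $r$. Drinfeld modules are uniformizable. This property is preserved by isogenies, products and subquotients.
\end{enumerate}

We call $E$ \emph{homogeneous} if all its simple subquotients have the same weight. Pure modules and simple modules are homogeneous. We call $E$ \emph{weight-split} if it is isogenous to a product of homogeneous modules. Homogeneous modules of different weights have no simple factor in common, so the class of weight-split modules is stable under subquotients, as well as products. For a module over $K$, all these terms refer to its base change to $\Kb$.

\section{\texorpdfstring{$A$}{A}-lattices and a metric at infinity}\label{sec:lattices}

In this section, $E$ is a pure uniformizable module over $\C_\infty$, of dimension $d$, rank $r$ and weight $w$, with period lattice $\Lambda$. Put $V=\Lambda\otimes_AK_\infty$.

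Fix a non-constant $t\in A$ such that $\partial\phi_t$ is a scalar $\theta$; a $q^k$-th power with $k$ large will do. Since $V=\Lambda\otimes_{\F_q[t]}\F_q((1/t))$, the inclusion of $\Lambda$ extends to an $\F_q((1/t))$-linear map $\iota:V\to\Lie E$. It is the continuous extension of $\Lambda\otimes_AK_0\to\Lie E$, so it is functorial and independent of $t$.

\subsection{Covolumes}
All norms on $V$ are ultrametric $K_\infty$-norms. Any two norms have a common orthogonal basis, and every subspace has an orthogonal complement for a given norm \cite{GI}. If $(e_i)$ is an orthogonal basis for a norm $\alpha$, and $\vol$ is a Haar measure on $V$, put
\[\covol_\alpha(\Lambda)=\frac{\vol(V/\Lambda)}{\vol\big(V/\sum_iAe_i\big)}\ \prod_{i=1}^r\alpha(e_i).\]
A change of orthogonal basis multiplies the product and the denominator by the absolute value of its determinant, so $\covol_\alpha(\Lambda)$ is well defined.

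If $d=1$, then $\alpha_0=|\iota(\cdot)|$ is a norm, and $\covol(\Lambda)=\covol_{\alpha_0}(\Lambda)$ is the covolume used to define the Taguchi height. For $A=\F_q[T]$ it is the product of the successive minima, as in \cite[\S2.2]{BGP}. For other rings, conventions differ by a constant factor, which does not affect defects.

\begin{definition}
For a form $\omega$ on $E$, put
\[\|\omega\|_\alpha=\sup_{u_1,\dots,u_d\in V\smallsetminus\{0\}}\frac{|\omega(\iota u_1,\dots,\iota u_d)|}{\alpha(u_1)\cdots\alpha(u_d)}\qquad\text{and}\qquad\|\omega\|=\inf_\alpha\ \|\omega\|_\alpha\,\covol_\alpha(\Lambda)^w.\]
\end{definition}
The supremum is finite, since $\omega(\iota u_1,\dots,\iota u_d)$ is multilinear over $\F_q((1/t))$. The quantity under the infimum does not change when $\alpha$ is multiplied by a constant.

\subsection{Semistability}
The positivity of $\|\omega\|$ rests on the next lemma. It expresses the local semistability of the Hodge--Pink structure of $E$, which is due to Pink (see \cite{HJ}). We include a proof of the form we need.

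\begin{lem}\label{lem:semistable}
Let $V'\subset V$ be a $K_\infty$-subspace of dimension $r'$, and let $d'$ be the dimension of the $\C_\infty$-span of $\iota(V')$. Then $d'\geqslant w\,r'$.
\end{lem}
\begin{proof}
Replacing $A$ by $\F_q[t]$ does not change $r'/r$, so we assume that $A=\F_q[t]$. Let $(\lambda_j)$ be a basis of $\Lambda$, and let $\mathbf m=(m_i)$ be a $\C_\infty[t]$-basis of $M(E)$. Write $m_i\circ\exp_E=\sum_{k\geqslant0}\varepsilon_{ik}$, where $\varepsilon_{ik}$ is additive and homogeneous of degree $q^k$. Consider the matrix $\Psi$ of Anderson generating functions
\[\Psi_{ij}=\sum_{n\geqslant0}m_i\big(\exp_E(\theta^{-n-1}\lambda_j)\big)\,t^n=\sum_{k\geqslant0}\frac{\varepsilon_{ik}(\lambda_j)}{\theta^{q^k}-t}.\]
Its entries are meromorphic on $\C_\infty$. The first series depends $\C_\infty[t]$-linearly on $m_i$. So if $\tau^n\mathbf m=\Theta_n\mathbf m$, then $\Psi^{(n)}=\Theta_n\Psi$, where $(n)$ raises coefficients to the power $q^n$. The points $\exp_E(\lambda_j/\theta)$ are $\F_q$-independent, and $M(E)/tM(E)$ induces all $\F_q$-linear functions on their span. Hence $\det\Psi(0)\neq0$.

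Let $u_l=\sum_jP_{jl}\lambda_j$, for $1\leqslant l\leqslant r'$, be a basis of $V'$. The entries of $P$ lie in $\F_q((1/t))$ and converge for $|t|>1$. On this domain $\Psi P$ has generic rank $r'$, and at most simple poles at the points $\theta^{q^k}$. Its residue at $\theta^{q^k}$ is the matrix $-\big(\varepsilon_{ik}(\iota u_l)\big)_{i,l}$, of rank at most $d'$. The minors of $\Psi P$ therefore have poles of order at most $d'$. With $\Omega=\prod_{k\geqslant0}(1-t/\theta^{q^k})$, the vector $z=\Omega^{d'}\bigwedge^{r'}(\Psi P)$ is non-zero and holomorphic for $|t|>1$. It satisfies
\[z=R_n\,z^{(n)},\qquad R_n=\prod_{k<n}\big(1-t/\theta^{q^k}\big)^{d'}\cdot{\textstyle\bigwedge^{r'}}\Theta_n^{-1}.\]

By purity, the entries of $\Theta_n^{-1}$ are rational functions of degree at most $-nw+O(1)$, as $n$ runs over the multiples of some positive integer. Suppose that $d'<wr'$. We can then fix $n$ so that all entries of $R_n$ have negative degree. Write $z=\sum_{j\in\Z}z_jt^j$, and put $\nu(x)=\max_j(\log|z_j|+jx)$ for $x>0$. Taking Gauss norms in the last identity gives
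\[\nu(q^nx)\leqslant q^n\nu(x)-q^nx/2\]
for all large $x$. Hence $\nu(x)/x$ is unbounded below as $x\to\infty$. This contradicts $\nu(x)\geqslant\log|z_j|+jx$ for any $j$ with $z_j\ne0$.
\end{proof}

\subsection{Properties of the metric}

\begin{theorem}\label{thm:metric}
Let $\omega$ be a form on $E$.
\begin{enumerate}[(i)]\setlength{\itemsep}{0em}
\item We have $\|\omega\|>0$.
\item If $d=1$, then $\|dx\|=\covol(\Lambda)^{1/r}$.
\item If $f$ is an isogeny with target $E$, then $\|f^\ast\omega\|=(\#\ker f)^w\,\|\omega\|$.
\item If $0\to E'\to E\to E''\to0$ is exact, with $E',E''\neq0$, then $\|\omega'\otimes\omega''\|=\|\omega'\|\,\|\omega''\|$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We use a compactness argument familiar from the Brascamp--Lieb inequalities \cite{BCCT}. Let $\mathcal B$ be the compact set of ordered bases of a fixed lattice in $V$ over the valuation ring of $K_\infty$. Every norm $\alpha$ has an orthogonal basis $e'\in\mathcal B$ with $\alpha(e'_1)\leqslant\dots\leqslant\alpha(e'_r)$. The ratio $\covol_\alpha(\Lambda)/\prod_i\alpha(e_i')$ is a positive constant, independent of $\alpha$ and $e'$.

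Fix $e\in\mathcal B$, and let $d_i$ be the dimension of the span of $\iota(K_\infty e_1+\dots+K_\infty e_i)$. Lemma~\ref{lem:semistable} gives $d_i\geqslant wi$, and in particular $d_r=d$. Choose a basis of $\Lie E$ consisting of vectors $\iota(c_je_{i(j)})$ with $c_j\in K_\infty^\ast$, in which the index $i$ occurs $d_i-d_{i-1}$ times. The absolute value of $\omega$ on these vectors is unchanged when $e$ is replaced by a nearby basis. So there is $\kappa_e>0$ such that, whenever the basis $e'$ attached to $\alpha$ lies in a fixed neighbourhood of $e$,
\[\|\omega\|_\alpha\prod_{i=1}^r\alpha(e'_i)^w\geqslant\kappa_e\prod_{i=1}^r\alpha(e_i')^{w-d_i+d_{i-1}}=\kappa_e\prod_{i=1}^{r-1}\left(\frac{\alpha(e'_{i+1})}{\alpha(e'_i)}\right)^{d_i-wi}\geqslant\kappa_e.\]
Finitely many of these neighbourhoods cover $\mathcal B$.

(ii) Scale $\alpha$ so that $\|dx\|_\alpha=1$. Then $\alpha\geqslant\alpha_0$, so $\covol_\alpha(\Lambda)\geqslant\covol(\Lambda)$. Equality holds for $\alpha=\alpha_0$.

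(iii) The map $\partial f$ identifies the Lie algebras. It identifies the period lattice of the source with a sublattice of index $\#\ker f$ in $\Lambda$.

(iv) Since $\exp_{E'}$ is surjective, the sequence $0\to\Lambda'\to\Lambda\to\Lambda''\to0$ is exact. Choose a $K_\infty$-linear splitting $V=V'\oplus V''$ and norms $\alpha',\alpha''$ on the summands. For $s>0$, put $\alpha_s=\max(\alpha',s\alpha'')$. Since $wr''=d''$,
\[\covol_{\alpha_s}(\Lambda)^w=s^{d''}\,\covol_{\alpha'}(\Lambda')^w\,\covol_{\alpha''}(\Lambda'')^w.\]
Let $\omega=\omega'\otimes\omega''$. Let $b_j$ be the supremum defining $\|\omega\|_{\alpha_1}$, restricted to tuples with $j$ vectors in $V''$ and $d-j$ in $V'$. The ultrametric inequality gives $\|\omega\|_{\alpha_s}=\max_js^{-j}b_j$. We have $b_j=0$ for $j<d''$, and $b_{d''}=\|\omega'\|_{\alpha'}\|\omega''\|_{\alpha''}>0$. Hence
\[\|\omega\|_{\alpha_s}\covol_{\alpha_s}(\Lambda)^w\geqslant\|\omega'\|_{\alpha'}\covol_{\alpha'}(\Lambda')^w\cdot\|\omega''\|_{\alpha''}\covol_{\alpha''}(\Lambda'')^w,\]
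with equality for large $s$. The case of equality gives $\|\omega\|\leqslant\|\omega'\|\,\|\omega''\|$. Every norm on $V$ is of the form $\alpha_1$ for some splitting and some $\alpha',\alpha''$, which gives the reverse inequality.
\end{proof}

\begin{ex}\label{ex:nometric}
Without uniformizability there may be no metric invariant under automorphisms. Embed $A=\F_q[T]$ in $\F_q[u,u^{-1}]$ by $T=u+u^{-1}$, and let $\xi\in\C_\infty$ satisfy $\xi+\xi^{-1}=T$. The module $M=\C_\infty[u,u^{-1}]\,e$, with $\tau e=u^{-1}(u-\xi)^2e$, is the motive of a pure Anderson module of dimension $2$ and rank $2$. The automorphism $u$ acts on $(\Lie E)^\vee=M/\tau M$ with determinant $\xi^2$, and $|\xi|\neq1$.
\end{ex}

\section{Dimensions of filled Julia modules}\label{sec:julia}

Fix $v\in M_K^f$, a uniformizer $\pi$ at $v$, and an algebraic closure $k$ of the residue field. Let $L=k((\pi))$ be the completed maximal unramified extension of $K_v$. Put $O=k[[\pi]]$ and $U_m=(\pi^mO)^d$.

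\subsection{Admissible subgroups}
A subgroup $X\subset L^d$ is \emph{admissible} if, for some $m\geqslant0$, we have $U_m\subset X\subset U_{-m}$ and $X/U_m$ is Zariski closed in the $k$-vector space $U_{-m}/U_m$. The same then holds for all larger $m$, and the integer
\[\dim X=\dim(X/U_m)-md\]
is independent of $m$. If $X\subset Y$ are admissible, the \emph{codimension} $\dim Y-\dim X$ is non-negative. It is zero if and only if $Y/X$ is finite.

\begin{lem}\label{lem:dim}
Let $X\subset L^d$ be admissible.
\begin{enumerate}[(i)]\setlength{\itemsep}{0em}
\item Write $L^d=L^{d'}\times L^{d''}$. Then $X'=X\cap L^{d'}$ and the projection $X''$ of $X$ to $L^{d''}$ are admissible, and $\dim X=\dim X'+\dim X''$.
\item Let $f\in\Mat_d(L\{\tau\})$ with $\det\partial f\neq0$. Then $f(X)$ is admissible, and $\dim f(X)=\dim X-\ord_v\det\partial f$.
\end{enumerate}
\end{lem}
\begin{proof}
A homomorphism of algebraic groups over $k$ has closed image, and the dimensions of its kernel and image add up to that of its source. Applying this to the projection of $X/U_m$ gives (i).

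For (ii), take $m$ large. On $U_m$, the map $(\partial f)^{-1}f$ is the identity plus a strict contraction. So $N=f(U_m)$ equals the $O$-lattice $\partial f(U_m)$, whose dimension is $-md-\ord_v\det\partial f$. For large $n$, the map $f$ induces a homomorphism of algebraic groups $U_{-m}/U_m\to U_{-n}/N$. Its kernel is the image of $U_{-m}\cap\ker f$, which is finite because $f$ is \'etale. Hence $f(X)/N$ is closed and has the same dimension as $X/U_m$.
\end{proof}

\subsection{Filled Julia modules}
For an Anderson module $E$ over $K$, put
\[J_v(E)=\{x\in L^d\ :\ \text{the set }\{\phi_a(x):a\in A\}\text{ is bounded}\}.\]
This is an $A$-submodule of $E(L)$, and every morphism $E\to E'$ maps $J_v(E)$ into $J_v(E')$. The boundedness in the next statement is due to Ingram; see \cite[Lemma~2.1]{Dim}.

\begin{prop}\label{prop:admissible}
The group $J_v(E)$ is admissible. It equals $U_0$ for all but finitely many $v$.
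\end{prop}
\begin{proof}
Choose finitely many generators $m_i$ of $M(E)$ over $A\otimes K$, including the coordinate functions. Each $\tau m_i$ is a finite sum of terms $c\,m_j\circ\phi_a$ with $c\in K$. Let $\gamma$ be a lower bound for the valuations of these coefficients $c$. For $0\neq x\in J_v(E)$, the number $\rho=\min_{i,a}\ord_vm_i(\phi_a(x))$ is finite and satisfies $q\rho\geqslant\gamma+\rho$. Thus $\rho\geqslant\gamma/(q-1)$, and $J_v(E)$ is bounded.

Let $a_1,\dots,a_s$ generate the $\F_q$-algebra $A$. The matrices $\partial\phi_{a_i}$ commute and are integral over $O$, so they preserve an $O$-lattice $N\subset L^d$. For large $n$, the $\phi_{a_i}$ preserve $\pi^nN$, which therefore lies in $J_v(E)$.

So $U_m\subset J_v(E)\subset U_{-m}$ for some $m$. A point of $U_{-m}$ lies in $J_v(E)$ if and only if its truncation $x$ modulo $\pi^m$ satisfies $\phi_a(x)\in U_{-m}$ for all $a$. These are polynomial conditions on the coefficients of $x$. Hence $J_v(E)$ is admissible.

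For almost all $v$ one can take $\gamma=0$, and the $\phi_{a_i}$ have integral coefficients. Then $J_v(E)=U_0$.
\end{proof}

\subsection{The case of Drinfeld modules}
Let $\phi$ be a Drinfeld module over $K$, and write $\phi_a=\sum_ig_{a,i}\tau^i$. Taguchi's local height at $v$ is $\lceil\LL_v(\phi)\rceil$, where
\[\LL_v(\phi)=\max\left\{-\frac{\ord_vg_{a,i}}{q^i-1}\ :\ a\in A,\ i\geqslant1\right\};\]
see \cite[\S5]{Tag}, \cite[Definition~5.1]{Wei} or \cite[\S4.3]{BGP}. For a non-zero $f=\sum_ic_i\tau^i$, let $\V_f(z)=\min_i(\ord_vc_i+q^iz)$ be its valuation polygon. Since $\ord_va\geqslant0$ for $a\in A$,
\begin{equation}\label{eq:L}
z\geqslant\LL_v(\phi)\iff\V_{\phi_a}(z)\geqslant z\ \text{ for all non-zero }a\in A.
\end{equation}

\begin{prop}\label{prop:drinfeld}
We have $-\dim J_v(\phi)=\lceil\LL_v(\phi)\rceil$.
\end{prop}
\begin{proof}
Put $n=\lceil\LL_v(\phi)\rceil$. By \eqref{eq:L}, the group $U_n$ is $A$-stable, so it lies in $J_v(\phi)$. Let $J^\circ\subset J_v(\phi)$ be the inverse image of the identity component of $J_v(\phi)/U_n$. It is $A$-stable, because $A$ acts on this quotient by algebraic endomorphisms. It suffices to show that $J^\circ=U_n$.

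Otherwise, the least valuation $m$ of an element of $J^\circ$ satisfies $m\leqslant n-1<\LL_v(\phi)$. By \eqref{eq:L}, there is $a\in A$ with $m'=\V_{\phi_a}(m)<m$. The coefficient of $\pi^m$ defines a non-zero algebraic homomorphism $J^\circ/U_n\to k$. It is surjective, since its source is connected. If $x=c\,\pi^m+\cdots$, the coefficient of $\pi^{m'}$ in $\phi_a(x)$ is a non-zero polynomial in $c$. As $k$ is infinite, some $x\in J^\circ$ has $\ord_v\phi_a(x)=m'<m$. This contradicts the choice of $m$.
\end{proof}

\section{Heights of Anderson modules}\label{sec:heights}

\subsection{Finite places}
Let $E$ be any Anderson module over $K$, with a form $\omega=c\,dx_1\wedge\dots\wedge dx_d$. For $v\in M_K^f$, put
\[h^v(E,\omega)=\ord_vc-\dim J_v(E).\]
By Lemma~\ref{lem:dim}(ii), this integer depends only on the isomorphism class of $(E,\omega)$. It is additive on products, and it is zero for almost all $v$ by Proposition~\ref{prop:admissible}.

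\begin{prop}\label{prop:finite}
Let $0\to E'\to E\xrightarrow{\,p\,}E''\to0$ be exact over $K$. Then
\[h^v(E,\omega'\otimes\omega'')-h^v(E',\omega')-h^v(E'',\omega'')=\dim J_v(E'')-\dim p\big(J_v(E)\big)\geqslant0.\]
\end{prop}
\begin{proof}
Choose coordinates in which the maps are the inclusion and the projection. Then $J_v(E)\cap L^{d'}=J_v(E')$ and $p(J_v(E))\subset J_v(E'')$. Now apply Lemma~\ref{lem:dim}(i).
\end{proof}

\subsection{Simple modules at infinity}
In this subsection and the next, modules and forms are defined over $\Kb$. Call $E$ \emph{regular} if it is pure, and uniformizable under every $K_0$-embedding $\Kb\to\C_\infty$. If $E$ is simple and regular, enlarge $K$ so that $(E,\omega)$ is defined over it, and put
\begin{equation}\label{eq:regular}
h^\infty(E,\omega)=-\frac1{[K:K_0]}\sum_{v\in M_K^\infty}n_v\log_q\|\sigma_v\omega\|.
\end{equation}
Two embeddings inducing the same place differ by an isometric $K_\infty$-automorphism of $\C_\infty$. So this number depends neither on the $\sigma_v$ nor on $K$. For $c\in\Kb^\ast$, an isogeny $f:E\to E'$ and a form $\omega'$ on $E'$, Theorem~\ref{thm:metric} gives
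\begin{equation}\label{eq:rules}
h^\infty(E,c\,\omega)=h^\infty(E,\omega)-\ell(c),\qquad h^\infty(E',\omega')=h^\infty(E,f^\ast\omega')+w\log_q\#\ker f.
\end{equation}
We use these two rules to define $h^\infty$ on the other simple modules. The next lemma shows that the obstruction in Example~\ref{ex:nometric} disappears when all infinite places are taken together.

\begin{lem}\label{lem:norm}
Let $f$ be a non-zero endomorphism of a simple module $E$ of weight $w$. Then $\ell(\det\partial f)=w\log_q\#\ker f$.
\end{lem}
\begin{proof}
The ring $\End(E)\otimes_AK_0$ is a division algebra. So the minimal polynomial $P\in A[X]$ of $f$ is irreducible over $K_0$, say of degree $e$.

The characteristic polynomial of $f^\ast$ on the $A\otimes\Kb$-module $M(E)$ has coefficients in $A$, since $f^\ast$ commutes with $\tau$. It therefore equals $P^{r/e}$. Hence $\log_q\#\ker f=\dim M(E)/f^\ast M(E)=(r/e)\log_q|P(0)|$.

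We may assume that $E$ and $f$ are defined over $K$. The matrix $P(\partial f)$, formed with scalar coefficients, is nilpotent. So the eigenvalues of $\partial f$ are roots of $P$, and the norm to $K_0[X]$ of the characteristic polynomial of $\partial f$ is $P^{d[K:K_0]/e}$. Thus $\ell(\det\partial f)=(d/e)\log_q|P(0)|$.
\end{proof}

In each isogeny class of simple non-regular modules, choose a pair $(E_0,\omega_0)$. For $E$ in that class, take an isogeny $f:E_0\to E$ and put
\[h^\infty(E,\omega)=w\log_q\#\ker f-\ell(f^\ast\omega/\omega_0).\]
To see that this is independent of $f$, fix an isogeny $g:E\to E_0$ and write $\omega=c\,g^\ast\omega_0$. By Lemma~\ref{lem:norm}, applied to $gf$, the right-hand side equals $-w\log_q\#\ker g-\ell(c)$. The rules \eqref{eq:rules} now hold for all simple modules. They determine $h^\infty$ on each isogeny class up to an additive constant.

\subsection{Weight-split modules at infinity}
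Let $E$ be weight-split. A \emph{composition series} is a chain of submodules $0=E_0\subset\dots\subset E_n=E$ with simple quotients. Given such a series, write $\omega=\omega_1\otimes\dots\otimes\omega_n$, with $\omega_i$ a form on $E_i/E_{i-1}$. The \emph{value} of the series is $\sum_ih^\infty(E_i/E_{i-1},\omega_i)$. By \eqref{eq:rules}, it does not depend on the factorization of $\omega$. We define $h^\infty(E,\omega)$ to be the largest value of a composition series.

\begin{prop}\label{prop:infinite}
This maximum exists. The function $h^\infty$ satisfies the first rule in \eqref{eq:rules}, and is additive on products. If $E$ is weight-split and $0\to E'\to E\to E''\to0$ is exact, then
\[h^\infty(E,\omega'\otimes\omega'')\geqslant h^\infty(E',\omega')+h^\infty(E'',\omega''),\]
with equality if $E$ is homogeneous. Formula \eqref{eq:regular} holds for every regular module.
\end{prop}
\begin{proof}
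Consider two series which differ only at $E_i$. They correspond to distinct simple submodules $B_1,B_2$ of $S=E_{i+1}/E_{i-1}$, of weights $w_1,w_2$. The group $Z=B_1\cap B_2$ is finite, and is the kernel of both isogenies $B_2\to S/B_1$ and $B_1\to S/B_2$. Also $\Lie S=\Lie B_1\oplus\Lie B_2$. By \eqref{eq:rules},
\begin{equation}\label{eq:exchange}
(\text{value through }B_2)-(\text{value through }B_1)=(w_1-w_2)\log_q\#Z.
\end{equation}
Any two composition series are linked by such exchanges, as in the proof of the Jordan--H\"older theorem. So all composition series of a homogeneous module have the same value.

In general, suppose that two consecutive quotients of a series have weights $w_1>w_2$. The corresponding subquotient $S$ is weight-split, so it has a simple submodule $B_2$ of weight $w_2$. By \eqref{eq:exchange}, passing through $B_2$ does not decrease the value. After finitely many steps we reach a series with non-decreasing weights.

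Let $E_{\leqslant w}$ be the largest submodule whose simple factors all have weight at most $w$. Every series with non-decreasing weights refines the filtration $(E_{\leqslant w})$, whose graded pieces are homogeneous. So all these series have the same value, and it is the maximum. The filtration is compatible with products, which gives additivity on products.

Concatenating series of $E'$ and $E''$ gives the inequality, and the equality in the homogeneous case. The scaling rule is clear. The last assertion follows from Theorem~\ref{thm:metric}(iv).
\end{proof}

\subsection{Taguchi height}
Let $E$ be a weight-split module over $K$, and let $\omega$ be a form on $E$ defined over $K$. We put
\begin{equation}\label{eq:height}
\hTag(E)=h^\infty(E,\omega)+\frac1{[K:K_0]}\sum_{v\in M_K^f}f_v\,h^v(E,\omega).
\end{equation}
This is independent of $\omega$ by the product formula. It is invariant under $K$-isomorphism and additive on products. For a Drinfeld module $\phi$ with period lattices $\Lambda_v$, Theorem~\ref{thm:metric}(ii) and Proposition~\ref{prop:drinfeld} give
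\[\hTag(\phi)=\frac1{[K:K_0]}\Bigg(\sum_{v\in M_K^f}f_v\,\lceil\LL_v(\phi)\rceil-\frac1r\sum_{v\in M_K^\infty}n_v\log_q\covol(\Lambda_v)\Bigg).\]
This is the usual Taguchi height of $\phi$ over $K$.

\section{Parallelogram inequalities}

\subsection{Finite places}
Let $E$ be an Anderson module over $K$, and let $G,H\in\KERS_K(E)$. Put $E_\cap=E/(G\cap H)$ and $E_+=E/(G+H)$. Choose forms on the four quotients such that $\omega_G\otimes\omega_H=\pm\,\omega_\cap\otimes\omega_+$ in the sequence \eqref{eq:exact}. The \emph{local defect}
\[\delta_v(G,H)=h^v(E/G,\omega_G)+h^v(E/H,\omega_H)-h^v(E_\cap,\omega_\cap)-h^v(E_+,\omega_+)\]
is independent of this choice. For a Drinfeld module and quotient isogenies with constant coefficient $1$, all four forms may be taken to be $dx$. So $\delta_v$ is then the local defect considered in \cite{BGP}.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $p_G,p_H$ be the projections from $E/G$ and $E/H$ to $E_+$, and put $X=p_G(J_v(E/G))+p_H(J_v(E/H))$. Proposition~\ref{prop:finite}, applied to \eqref{eq:exact}, gives
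\[\delta_v(G,H)=\dim J_v(E_+)-\dim X.\]
This proves the formula, the lower bound and the criterion for equality.

Let $a\in A$ annihilate $H/(G\cap H)$. The composite of $\phi_a$ with $E\to E/G$ kills $G$ and $H$, so it induces a morphism $s:E_+\to E/G$. The map $p_G\circ s$ is multiplication by $a$ on $E_+$. Hence $a\cdot J_v(E_+)\subset p_G(J_v(E/G))\subset X$. By symmetry and additivity, $a\cdot J_v(E_+)\subset X$ for every $a\in\nn(G,H)$.

For $a\neq0$, the determinant of $a$ on $\Lie E_+$ is $a^{\dim E_+}$. By Lemma~\ref{lem:dim}(ii), the group $a\cdot J_v(E_+)$ has codimension $\dim(E_+)\ord_va$ in $J_v(E_+)$. Taking $a\in\nn(G,H)$ of least valuation gives the upper bound.
\end{proof}

\subsection{Global inequalities}
We now prove the inequalities in Theorems~\ref{A} and~\ref{B}. The module $E$ in Theorem~\ref{B} is weight-split, and so are its subquotients and their products. Adding the inequalities of Propositions~\ref{prop:finite} and~\ref{prop:infinite} gives
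\[\hTag(E')+\hTag(E'')\leqslant\hTag(E)\]
for every exact sequence of weight-split modules over $K$. Apply this to \eqref{eq:exact}. As the height is additive on products, we obtain $\delta(G,H)\geqslant0$.

If $E$ is homogeneous, in particular if it is pure, then so is $E/G\times E/H$. The contribution of $h^\infty$ vanishes by Proposition~\ref{prop:infinite}, so
\begin{equation}\label{eq:defect}
\delta(G,H)=\frac1{[K:K_0]}\sum_{v\in M_K^f}f_v\,\delta_v(G,H).
\end{equation}
For a non-zero ideal $\nn\subset A$ we have $\sum_vf_v\ord_v\nn=[K:K_0]\deg\nn$. Theorem~\ref{C} thus gives $\delta(G,H)\leqslant d\,\deg\nn(G,H)$. The inequalities of Theorem~\ref{A} are the case $d=1$. The optimality statements are proved in \S\ref{sec:optimal}.

\subsection{The defect for Drinfeld modules}
Let $\phi$ be a Drinfeld module over $K$, let $v\in M_K^f$, and extend $\ord_v$ to $\Kb$. For a finite $X\in\KERS_K(\phi)$, take $f(x)=x\prod_{0\neq\beta\in X}(1-x/\beta)$ as the isogeny $\phi\to\phi/X$. Valuation polygons are increasing bijections of $\R$, and $\V_{gg'}=\V_g\circ\V_{g'}$. So \eqref{eq:L} gives Taguchi's formula (\cite[Lemma~2.3]{Tag}, \cite[\S4.5]{BGP}):
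\begin{equation}\label{eq:variation}
\LL_v(\phi/X)=\V_f\big(\LL_v(\phi)\big)=\LL_v(\phi)-\sum_{0\neq\beta\in X}\max\{0,\,\ord_v\beta-\LL_v(\phi)\}.
\end{equation}
The module $\phi$ has stable reduction at $v$ exactly when $\LL_v(\phi)\in\Z$. Since $\V_f(\Z)\subset\Z$, all ceilings then disappear, and for finite $G,H$ we get
\begin{equation}\label{eq:stable}
\delta_v(G,H)=\sum_{\beta\in(G+H)\smallsetminus(G\cup H)}\max\{0,\,\ord_v\beta-\LL_v(\phi)\}.
\end{equation}

\begin{ex}\label{ex:unstable}
Let $A=\F_q[T]$, $r\geqslant3$, $K=\F_{q^r}(T)$ and $\phi_T=T-T\tau^r$. Every $\F_q$-subspace $X$ of $\ker\phi_T=\F_{q^r}$ lies in $\KERS_K(\phi)$. Let $G,H$ be two such subspaces, neither containing the other. Only the place $v=(T)$ contributes to the defect, and \eqref{eq:variation} gives $\LL_v(\phi/X)=-\#X/(q^r-1)$. Its ceiling is $-1$ if $X=\F_{q^r}$, and $0$ otherwise. So $\delta(G,H)$ is $1$ if $G+H=\F_{q^r}$, and $0$ otherwise. Both cases occur.

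Over an extension where $\phi$ has stable reduction, \eqref{eq:stable} shows that the defect becomes $\big(\#(G+H)-\#(G\cup H)\big)/(q^r-1)$. This lies strictly between $0$ and $1$.
\end{ex}

\subsection{Optimality of the upper bound}\label{sec:optimal}
Fix $r\geqslant2$ and a non-zero ideal $\nn\subset A$. By weak approximation, there is an extension of $K_0$ of degree $r$ which is totally ramified at $\infty$ and totally split at the primes dividing $\nn$. Let $A'$ be the integral closure of $A$ in it. Over some finite extension $K$, there is a Drinfeld $A'$-module $\psi$ of rank one with good reduction at every finite place \cite[Chap.~7]{Gos}. We enlarge $K$ so that the $\nn^2$-torsion is rational. The restriction $\phi$ of $\psi$ to $A$ has rank $r$.

Put $R=A/\nn^2$, and let $n$ generate the ideal $\nn R$. The group $\phi[\nn^2]$ is free of rank one over the ring $A'/\nn^2A'\simeq R^r$. We identify it with $R^r$, so that $\phi[\nn]=nR^r$. Define
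\begin{gather*}
Z=\{x\in nR^r:\ x_1+\dots+x_r=0\},\\
G=Z+R\,(-1,1,0,\dots,0),\qquad H=Z+R\,(n-1,1,0,\dots,0).
\end{gather*}
The second coordinate shows that $G\cap nR^r=H\cap nR^r=Z$, and that $G/Z\simeq H/Z\simeq A/\nn$. The sum of the coordinates shows that $G\cap H=Z$. Hence $\nn(G,H)=\nn$.

Call a point of $R^r$ \emph{axial} if exactly one of its coordinates is non-zero. We have $G+H=nR^r+R\,(-1,1,0,\dots,0)$. Reducing modulo $n$ shows that the axial points of $G+H$ are those of $nR^r$. None of them lies in $Z$, so none lies in $G\cup H$.

Let $v\in M_K^f$ lie above the prime $\mathfrak P$ of $A'$. Rescale the coordinate so that the $\psi_b$, for $b\neq0$, have integral coefficients and unit leading coefficient at $v$. Then $\LL_v(\phi)=0$. For $b\notin\mathfrak P$, the map $\psi_b$ is injective on points of positive valuation. So torsion points of positive valuation are $\mathfrak P$-primary, and the non-zero ones in $\phi[\nn^2]$ are axial. By \eqref{eq:stable},
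\[\delta_v(G,H)=\sum_{0\neq\beta\in\phi[\nn]}\ord_v\beta.\]
Choose $a\in\nn$ with $\ord_va=\ord_v\nn$. The groups $\phi[a]$ and $\phi[\nn]$ have the same $\mathfrak P$-primary part. The non-zero roots of $\phi_a$ are integral, and their product is $a$ times a unit. Therefore $\delta_v(G,H)=\ord_v\nn$, and \eqref{eq:defect} gives $\delta(G,H)=\deg\nn$.

Finally, the subgroups $G^d$ and $H^d$ of the pure module $\phi^d$ satisfy $\nn(G^d,H^d)=\nn$ and $\delta(G^d,H^d)=d\,\deg\nn$. This completes the proofs of Theorems~\ref{A} and~\ref{B}.\qed

\bigskip
\centerline{\rule{10cm}{.5pt}}
\end{document}
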